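\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper,top=3cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\psum}{\sideset{}{'}\sum}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}

\title{All stability windows of twisted states in finite
Kuramoto--Sakaguchi rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a ring of $N$ identical Kuramoto--Sakaguchi (KS) oscillators, each
coupled equally to $R$ neighbors on either side, and determine the structure of
the stability diagram of its $q$-twisted states for every $N$, $R$ and $q$. In
the attractive regime with $R\ge2$, a state is an attractor exactly when
$(2R+1)q<N$ and its longest wave decays. Otherwise it has a growing mode, so
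neutral stability never occurs. In the repulsive regime the stable values of $R$
form intervals. Every $q\ge2$ has one around $3N/(4q)$, and every even $q\ge4$
has a second one next to global coupling, decided by a single mode. There are no
others, with one exception: the state $q=6$ has a third interval around
$R=7N/24$ in all large rings.
\end{abstract}

\section*{Introduction}

The Kuramoto model \cite{Kuramoto} owes much of its success to the limit of
infinitely many oscillators. Finite networks are harder to describe, even when
the oscillators are identical and placed on a ring. Full synchronization then
competes with twisted states, and the first question about this competition is
which of them are stable.

Wiley, Strogatz and Girvan \cite{WSG} studied this question for attractive
coupling in the continuum limit. Girnyk, Hasler and Maistrenko \cite{GHM} did so
for repulsive coupling. They proved that stability in the limit persists for
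large $N$, and noted that small rings can behave differently. Bifurcations of
the continuum model are analyzed in \cite{BBK,Yagasaki}, and the spectra of
finite circulant networks in \cite{MT,Sinha}. Mihara and Medrano-T \cite{MM}
obtained the eigenvalues of the finite KS ring. By evaluating them mode by mode,
they drew stability diagrams for particular $N$ and tabulated the continuum
bifurcations for $q\le5$. The closest finite-size classification we know is due
to Sun, Wang and Dong \cite{SWD}, for a directed ring whose growth rates are
those of the attractive regime. They settle $q=1$ and $q=2$, and leave a gap
between their stable and unstable ranges for $q\ge3$.

The KS model \cite{Sakaguchi} with equal couplings is
\begin{equation}
\dot\theta_x=\sum_{n=-R}^{R}\sin(\theta_{x+n}-\theta_x-\alpha),
\qquad x\in\mathbb Z/N\mathbb Z .
\end{equation}
It is \emph{attractive} if $\cos\alpha>0$ and \emph{repulsive} if
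$\cos\alpha<0$. We take $1\le R\le N/2-1$, which leaves out only global
coupling. The $q$-twisted state is $\theta_x=\Omega t+\Delta x$, with
$\Delta=2\pi q/N$. The state $q=0$ is stable precisely in the attractive regime,
and by reflection we may assume $1\le q\le N/2$ for the others.

In this work we treat all winding numbers and all ring sizes.
Theorem~\ref{th:att} gives a closed criterion for the attractive regime and
closes the gap in \cite{SWD}. Theorem~\ref{th:rep} identifies all the stability
windows of the repulsive regime. We then apply both to the continuum limit and
to non-hyperbolic states.

\section*{Results}

\subsection*{Growth rates of the eigenmodes}

Put $M=2R+1$, $c_n=\cos n\Delta$, $\kappa_\ell=2\pi\ell/N$, and
\[
D(x)=\sum_{n=-R}^R\cos nx=\frac{\sin(Mx/2)}{\sin(x/2)},\qquad
d_\ell=D(\kappa_\ell),\qquad d_0=M .
\]
The Jacobian at a twisted state is circulant. The real part of its $\ell$-th
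eigenvalue is $\gamma_\ell=-2\cos\alpha\,F(\kappa_\ell)$ \cite{MM}, where
\begin{equation}\label{eq:F}
F(\kappa)=\sum_{n=1}^Rc_n(1-\cos n\kappa)
=\tfrac14\bigl[2D(\Delta)-D(\Delta-\kappa)-D(\Delta+\kappa)\bigr].
\end{equation}
The mode $\ell=0$ is a global phase shift and $\gamma_\ell=\gamma_{N-\ell}$, so
only $1\le\ell\le N/2$ matter. We call the state an \emph{attractor} if all
these $\gamma_\ell$ are negative, and \emph{spectrally stable} if none is
positive. By linearization, an attractor is exponentially stable up to a phase
shift, and a state with a growing mode is Lyapunov unstable.

Since $x\cot x$ decreases on $(0,\pi)$, we have the following fact, which is
used repeatedly:
\begin{equation}\label{eq:mono}
\frac{\sin jx}{\sin nx}\ \text{ is strictly increasing on } 0<x<\frac\pi n,
\quad\text{for real } 0<j<n .
\end{equation}

\subsection*{Analysis of the attractive regime}

\begin{theorem}\label{th:att}
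Let $\cos\alpha>0$ and $R\ge2$. The $q$-twisted state is an attractor if
\begin{equation}\label{eq:crit}
Mq<N\qquad\text{and}\qquad 2d_q>d_{q-1}+d_{q+1}.
\end{equation}
In every other case it has a growing mode.
\end{theorem}

For $R=1$, Eq.~\eqref{eq:F} gives the familiar condition $q<N/4$.

\subsubsection*{Comparing two eigenmodes}

The next lemma shows that one long wave controls the other modes. Half-integer
indices and the plus sign will be needed in the repulsive regime.

\begin{lemma}\label{lem:comp}
Let $j$ run over $\{0,1,\dots,L\}$ or $\{\frac12,\frac32,\dots,L\}$, and let
$\sum'$ be the sum with the term $j=0$ halved. Suppose that $L\Delta<3\pi/2$,
$\mu>0$ and $L\mu\le3\pi/4$. Let $f_j=1-\cos j\mu$, and let either
$g_j=1-\cos j\kappa$ with $\mu<\kappa\le\pi$, or $g_j=1+\cos j\kappa$ with
$0<\kappa\le\pi$. If $\sum'c_jf_j\ge0$, then $\sum'c_jg_j\ge0$. The last
inequality is strict when $L\ge3/2$.
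\end{lemma}

\begin{proof}
If $L\le1$, there is at most one positive index, and the hypothesis makes every
$c_j$ nonnegative. Let $L\ge3/2$, and let $S_n$ and $T_n$ be the sums $\sum'$ of
$f_j$ and $g_j$ over $j\le n$. Both are positive for $n>0$. We claim that
\begin{equation}\label{eq:claim}
g_nS_n<f_nT_n\qquad(3/2\le n\le L).
\end{equation}
For the minus sign with $n\kappa<2\pi$, this follows term by term from
\eqref{eq:mono}. For the other cases we use
\[
\psum_{j\le n}(1\mp\cos j\kappa)=\frac{1\mp\cos y}{2}+n(1\mp\sigma\sin y),
\qquad y=n\kappa,\quad
\sigma=\frac{\cot(\kappa/2)}{2n}\in\Bigl[0,\frac1y\Bigr).
\]
By \eqref{eq:mono}, $S_n/f_n$ is largest when $n\mu=3\pi/4$. The corresponding
$\sigma$ is at least $1/3$, so
\[
\frac{S_n}{f_n}\le\frac12+n\,\frac{1-\sqrt2/6}{1+\sqrt2/2}<\frac12+0.448\,n .
\]
For the plus sign with $y\le\pi$, we have $1+\sigma\sin y\ge1\ge g_n/2$. For
either sign with $y>\pi$, the Cauchy--Schwarz inequality gives
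$1\mp\sigma\sin y\ge\frac12(1-\sigma^2)g_n\ge0.449\,g_n$. In both cases
$T_n\ge(\frac12+0.449\,n)g_n$, which proves \eqref{eq:claim}.

It follows that $\rho_n=T_n/S_n$ decreases with $n>0$. The $c_j$ are positive
and decreasing while $j\Delta<\pi/2$. After that they are nonpositive, with at
most one zero. The hypothesis therefore implies that there is a last index $m$
with $c_m>0$, and that $m>0$. Since $T_j\ge\rho_mS_j$ for $j\le m$, summation by
parts gives $\sum'_{j\le m}c_jg_j\ge\rho_m\sum'_{j\le m}c_jf_j$. For $j>m$,
\eqref{eq:claim} gives $g_j<\rho_mf_j$. Hence
$\sum'c_jg_j\ge\rho_m\sum'c_jf_j\ge0$. The first inequality is strict if some
$c_j$ is negative, and the second is strict otherwise.
\end{proof}

\subsubsection*{Proof of Theorem \ref{th:att}}

Here a mode decays when $F(\kappa_\ell)>0$, and $M\ge5$.

\emph{Step 1: if $F(\Delta)\ge0$, then $Mq<3N/4$.} The hypothesis reads
$2D(\Delta)\ge M+D(2\Delta)$. We have $D\ge0$ on $[0,2\pi/M]$, and
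$|D|\le1/\sin(\pi/M)<M/2$ on $[2\pi/M,\pi]$. Thus $D(\Delta)>M/4$. But $D\le0$
on $[2\pi/M,4\pi/M]$, and $D\le1/\sin(2\pi/M)\le M/4$ on $[4\pi/M,\pi]$. Hence
$M\Delta<2\pi$. If also $M\Delta\ge3\pi/2$, then, with $\sinc x=(\sin x)/x$,
\[
\frac{D(\Delta)}M\le\frac{\sinc(3\pi/4)}{\sinc(\pi/5)}<\frac13,\qquad
-\frac{D(2\Delta)}M\le\frac{2/(3\pi)}{\sinc(2\pi/5)}<\frac13 ,
\]
which contradicts the hypothesis. In particular, the mode $\ell=q$ grows when
$Mq\ge N$.

\emph{Step 2: if $Mq<N$ and $F(\kappa_1)\ge0$, then $F(\kappa_\ell)>0$ for
$2\le\ell\le N/2$.} We have $R\Delta<\pi$. Also $R\kappa_1<3\pi/4$, which is
immediate for $q\ge2$ and follows from Step 1 for $q=1$. Now apply
Lemma~\ref{lem:comp} with $L=R$ and $\mu=\kappa_1$.

\emph{Step 3: if $Mq<N$, then $F(\kappa_1)\ne0$.} We use Galois conjugation, a
standard tool for trigonometric Diophantine equations \cite{CJ}. Write
$\Phi(q,\ell)$ for $F(\kappa_\ell)$ at winding number $q$. It is a polynomial in
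$e^{2\pi i/N}$ with rational coefficients, so
\begin{equation}\label{eq:galois}
\Phi(q,\ell)=0\quad\Longrightarrow\quad\Phi(tq,t\ell)=0
\qquad\text{whenever }\gcd(t,N)=1 .
\end{equation}
Suppose that $\Phi(q,1)=0$, and let $g=\gcd(q,N)$. Some unit $t$ satisfies
$tq\equiv g\pmod N$, so $\Phi(g,t)=0$. If $g<q$, then
$R\kappa_g\le R\Delta/2<\pi/2$, and \eqref{eq:F} gives $\Phi(g,t)>0$. Hence $q$
divides $N$.

Every unit $t\equiv1\pmod{N/q}$ now gives $\Phi(q,t)=0$. By Step 2,
$t\equiv\pm1\pmod N$, and $-1$ is impossible because $N/q>2$. The number of such
units is $\varphi(N)/\varphi(N/q)\ge\varphi(q)$, where $\varphi$ is Euler's
function. Therefore $q\le2$.

If $q=1$, then $\Phi(t,t)=0$ for every unit $t\le N/2$, and Step 1 gives
$t<3N/20$. But one of $(N-1)/2$, $N/2-1$, $N/2-2$ is a unit, and it exceeds
$3N/20$ because $N\ge6$.

If $q=2$, put $b=\pi/N$ and $B=Mb$. Steps 1 and 2 give $B<3\pi/8$, so $b<1/4$.
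The double- and triple-angle formulas give
\[
2d_2-d_1-d_3=\frac{2d_1\,(1-\cos B/\cos b)}{4\cos^2b-1}\,
\bigl(2\cos b\cos B-\cos2b\bigr).
\]
The fraction is positive. The last factor is positive if $3M\le N$. It is
negative if $3M\ge N+1$, since then
$2\cos B\le2\cos\frac{\pi+b}3<1-\frac b2<\cos2b$. (This recovers the threshold
$N\ge6R+3$ of \cite{SWD}.) So $F(\kappa_1)\ne0$ in all cases.

Since $4F(\kappa_1)=2d_q-d_{q-1}-d_{q+1}$, the three steps prove the theorem.
\qed

\subsection*{Analysis of the repulsive regime}

Fix $N$ and $q$, and divide the coupling ranges into blocks. For $J=0,1,2,\dots$
let
\[
B_J=\Bigl\{R:\ J-\tfrac34<\frac{qR}N\le J+\tfrac14\Bigr\},\qquad
R_J=\Bigl\lfloor\bigl(J-\tfrac14\bigr)\frac Nq\Bigr\rfloor .
\]
The \emph{window} $W_J$ is the set of $R\in B_J$, with $1\le R\le N/2-1$, for
which the $q$-twisted state is spectrally stable.

\begin{theorem}\label{th:rep}
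Let $\cos\alpha<0$.
\begin{itemize}
\item[(a)] For $J\ge1$, $W_J$ is either empty or an interval of integers
containing $R_J$. The set $W_0$ is $\{1\}$ if $N=4q$, and is empty otherwise.
\item[(b)] For every $q\ge2$, the principal window $W_1$ is nonempty.
\item[(c)] For every even $q\ge4$, the antipodal window $W_{q/2}$ is nonempty.
It consists of those $R\le N/2-1$ in $B_{q/2}$ for which
$2d_q\le d_{q-2}+d_{q+2}$.
\item[(d)] Every other $W_J$ with $J\ge1$ is empty, except possibly $W_2$ for
$q=6$.
\item[(e)] For $q=6$ and every $N\ge500$, the state is an attractor at
$R=R_2=\lfloor7N/24\rfloor$.
\end{itemize}
\end{theorem}

Throughout the proof, a mode grows when $F(\kappa_\ell)>0$.

\subsubsection*{The best coupling range in each block}

In $B_0$ all the $c_n$ in \eqref{eq:F} are nonnegative, and $c_1>0$ unless $R=1$
and $N=4q$. This determines $W_0$.

Let $J\ge1$. Since $\Delta\le\pi$, we have $R_J\in B_J$. For $n\in B_J$, we have
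$c_n\le0$ if $n\le R_J$, and $c_n\ge0$ if $n>R_J$. So, for all modes at once,
$F$ is nonincreasing in $R\in B_J$ up to $R_J$ and nondecreasing afterwards.
This proves (a) when $R_J\le N/2-1$, a condition equivalent to $q\ge2J$.

Summing $c_n(1-\cos n\kappa_\ell)$ over all residues $n$ gives
\begin{equation}\label{eq:compl}
F(\kappa_\ell)=-\psum_{R<n\le N/2}c_n(1-\cos n\kappa_\ell)
-\frac N4\bigl(\delta_{\ell\equiv q}+\delta_{\ell\equiv-q}\bigr),
\end{equation}
where now the term $n=N/2$ is halved. If $q<2J$ and $R\in B_J$, every $c_n$ in
this sum is nonpositive and the last one is negative. Hence $F(\kappa_1)>0$ if
$q\ne1$, and $F(\kappa_3)>0$ if $q=1$ (in which case $N\ge5$). So $W_J$ is empty
for $q<2J$, and (a) is proved. From now on, the existence of a window is decided
at $R=R_J$.

\subsubsection*{The antipodal window}

Let $q=2J\ge4$. In \eqref{eq:compl} put $j=N/2-n$ and $L=N/2-R-1$. The sum
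becomes
\begin{equation}\label{eq:anti}
\psum_{0\le j\le L}c_j\bigl(1-(-1)^\ell\cos j\kappa_\ell\bigr).
\end{equation}
At $R=R_J$ we have $L\Delta<\pi/2$, so the sum is nonnegative and $R_J\in W_J$.
Throughout $B_J$ we have $L\Delta<3\pi/2$, and hence $L\kappa_2<3\pi/4$.
Lemma~\ref{lem:comp} with $\mu=\kappa_2$ shows that $F(\kappa_2)\le0$ implies
$F(\kappa_\ell)\le0$ for all $\ell$. This proves (c).

\subsubsection*{The principal window}

For any $J\ge1$, take $R=R_J$ and write
\[
a=\Delta/2,\qquad Ma=(2J-\tfrac12)\pi+u,\qquad \tau=\tan u\cot a .
\]
Then $|u|\le a$ and $|\tau|\le1$, with $u=\tau=0$ if $a=\pi/2$. Also
$c_R=\sin(u-a)$, $c_{R+1}=\sin(u+a)$ and $D(\Delta)=-\cos u/\sin a$. Insert
these values in the Christoffel--Darboux identity
\[
(\cos\kappa-\cos\Delta)\sum_{n=-R}^Rc_n\cos n\kappa
=c_R\cos(R+1)\kappa-c_{R+1}\cos R\kappa .
\]
For $\kappa=2b\ne\Delta$ in $(0,\pi]$, we obtain
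\begin{align}
F(\kappa)&=\frac{\cos u\,\sin a}{2(\sin^2a-\sin^2b)}
\Bigl[Z-1+\frac{\sin^2b}{\sin^2a}\Bigr],\label{eq:FZ}\\
Z&=\cos Mb\cos b+\tau\sin Mb\sin b
=\tfrac{1+\tau}2\cos R\kappa+\tfrac{1-\tau}2\cos(R+1)\kappa .\label{eq:Z}
\end{align}
Note that $|Z|\le1$, and that $Z=0$ at $\kappa=\Delta$.

Now let $J=1$ and $q\ge2$. We show that $F(\kappa)\le0$ for every real
$\kappa\in(0,\pi]$. If $R\le2$, all the $c_n$ in \eqref{eq:F} are nonpositive.
If $R=3$, then $c=c_1\in[0,\frac25)$, and with $t=1+2\cos\kappa\ge-1$,
\[
-\frac{F(\kappa)}{1-\cos\kappa}=(1-2c^2)(1+t)+c\,\bigl[(3-4c^2)t^2-1\bigr].
\]
This is nonnegative if the bracket is. Otherwise it is at least
$\frac23(1+t)+\frac25(2t^2-1)>0$.

For $R\ge4$ we have $a\le3\pi/16$, $(R+1)\Delta<2\pi$ and
$R\sin a\ge2Ra/\pi>6/5$. In each of the following four cases $F(\kappa)<0$.
\begin{itemize}
\item[(i)] $\kappa<\Delta$ and $(R+1)\kappa\le\pi$. Then
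$1-Z\ge2\sin^2Rb\ge8R^2b^2/\pi^2>\sin^2b/\sin^2a$.
\item[(ii)] $\kappa<\Delta$ and $(R+1)\kappa>\pi$. If $(R+1)\kappa\le3\pi/2$,
both $\cos R\kappa$ and $\cos(R+1)\kappa$ are nonpositive. Otherwise both
increase between $\kappa$ and $\Delta$. Either way $Z\le0$.
\item[(iii)] $\Delta\le\kappa\le\Delta+2\pi/M$. Then $D(\Delta-\kappa)\ge0$ and
$2a\le a+b<\pi/2$, so Eq.~\eqref{eq:F} gives $4F\le-2\cot a+1/\sin2a<0$.
\item[(iv)] $\kappa>\Delta+2\pi/M$. Since $Ma\le27\pi/16$, we have $b>1.59a$. By
\eqref{eq:mono}, $\sin(1.59a)/\sin a$ is smallest at $a=3\pi/16$, where it
exceeds $1.44$. So $\sin^2b>2\sin^2a$, and the bracket in \eqref{eq:FZ} is
positive.
\end{itemize}
This proves (b).

\subsubsection*{An arithmetic test for instability}

To prove (d), it remains to consider $J\ge2$, $q\ge2J+1$ and $R=R_J$. We look
for a growing mode $\ell=q-k$ with $0<k<q$. Put
\[
X=\frac\ell q,\quad b=Xa,\quad \beta=\arctan(\tau\tan b),\quad
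e(k)=\frac{u-\beta/X}{2\pi},\quad
w(X)=\frac{\arcsin(\sqrt{0.42}\,X)}{\pi X}.
\]

\begin{lemma}\label{lem:test}
Let $r=J-nq/\ell$ for some integer $n$. If $|r+e(k)-\frac14|\le w(X)$, then the
mode $\ell$ grows. In particular, it grows if
\begin{equation}\label{eq:test}
\tfrac1{22}\le r+e(k)\le\tfrac5{11}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:Z}, $Z=C\cos(Mb-\beta)$ with $C\ge\cos b$. Modulo $2\pi$, the angle
$Mb-\beta$ equals $2\pi X(r+e(k)-\frac14)$. The hypothesis therefore gives
$Z\ge(1-0.84X^2)\cos b$. By \eqref{eq:FZ}, it suffices to show that
$h=(1-\sin^2b/\sin^2a)/\cos b$ satisfies $1-h>0.84X^2$.

Put $t=\cos a$. We use $1-\cos Xa>X^2(1-t)$, $\sin b\tan b\ge b^2$, and the
Cusa--Huygens inequality $\sinc a\le(2+t)/3$. They give
\[
1-h=1-\cos b+\cot^2a\,\sin b\tan b>X^2\Bigl[1-t+\frac{9t^2}{(2+t)^2}\Bigr].
\]
The bracket is at least $0.84$ exactly when
$(4-10.5\,t)^2+25t^2(\frac34-t)\ge0$. This is clear for $t\le\frac34$. For
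$\frac34<t\le1$, the first term exceeds $15$ and the second is at least $-6.25$.
Finally, $w>\sqrt{0.42}/\pi>0.206>9/44$, which gives \eqref{eq:test}.
\end{proof}

The term $e(k)$ carries all the dependence on $N$, and we need three facts about
it.

First, $|\beta|$ is a convex function of $b$ that rises from $0$ at $b=0$ to
$|u|$ at $b=a$. Hence
\begin{equation}\label{eq:e}
u\,e(k)\ge0,\qquad |e(k)|\le\frac{|u|}{2\pi}\le\frac14,\qquad
|e(k)|\text{ is nondecreasing in }k .
\end{equation}

Second, put $s=N-2q$. Then $u=(R+1-2J)\pi-\pi Ms/(2N)$. Since $M<N$ and
$|u|<\pi/2$,
\begin{equation}\label{eq:s}
\begin{aligned}
s=0&\ \Longrightarrow\ u=0,\\
s=1&\ \Longrightarrow\ M=4J-1\ \text{ and }\ u=-\pi M/(2N),\\
s=2,\ u<0&\ \Longrightarrow\ M=4J-1\le q .
\end{aligned}
\end{equation}

Third, for $s\ge1$ we have $2\pi|e(k)|\le|u-\beta|<\pi/2$, and the definition of
$\beta$ gives $\sin(u-\beta)=\nu\sin(u+\beta)$, where
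\[
\nu=\frac{\sin(a-b)}{\sin(a+b)}=\frac{\sin(\pi k/N)}{\sin(\pi(2q-k)/N)}
=\frac{\sin(\pi k/N)}{\sin(\pi(k+s)/N)} .
\]
Thus $2\pi|e(k)|\le\arcsin\nu$. By \eqref{eq:mono}, $\nu$ decreases with $s$ at
fixed $q$, and with $q$ at fixed $s$. Evaluating it at the smallest $s$ and $q$
gives Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{ccccc}
\toprule
$k$ & $s\ge$ & $q\ge$ & $\nu<$ & $|e(k)|<$\\
\midrule
$2$ & $1$ & $5$ & $0.716$ & $0.13$\\
$2$ & $2$ & $5$ & $0.578$ & $0.10$\\
$3,4,5$ & $2$ & $2k$ & $0.779$ & $0.15$\\
$3$ & $3$ & $10$ & $0.546$ & $0.095$\\
\bottomrule
\end{tabular}
\caption{Bounds on the finite-size correction.}\label{tab}
\end{table}

\subsubsection*{Absence of further windows}

Suppose that $(q,J)\ne(6,2)$ and that no mode grows. Put $H=q-2J\ge1$. The
choices $n=J-1$ and $n=J-j$ in Lemma~\ref{lem:test} give two families of values
of $r$:
\[
r(k)=\frac{q-Jk}{q-k}\quad\text{for any }k,\qquad\qquad
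\tilde r_j=\frac{jH}{q-2j}\quad\text{for }k=2j .
\]
Note that $\tilde r_1=r(2)$. We reach a contradiction in each of four cases. In
the first two, \eqref{eq:s} shows that either $e\equiv0$ or $s\ge2$.

\medskip
\emph{Case 1: $u\ge0$ and $q\le3J-1$.} Then $\tilde r_1\le1/3$. Take the first
$j$ with $\tilde r_j\ge1/22$. If $j=1$, then $\tilde r_1+e(2)<1/3+0.1$. If
$j\ge2$, then $\tilde r_{j-1}<1/22$ forces $q-2j\ge21$. In that case
$\tilde r_j<2\cdot\frac{23}{21}\cdot\frac1{22}<0.1$, so
$\tilde r_j+e(2j)<0.35$. Either way \eqref{eq:test} holds.

\medskip
\emph{Case 2: $u\ge0$ and $q\ge3J$.} The quantity $r(k)+e(k)$ exceeds $1/2$ at
$k=1$ and is negative at $k=q-1$. So it crosses $1/4$ downwards between some $k$
and $k+1$. Put $\ell=q-k$. Lemma~\ref{lem:test} and \eqref{eq:e} give $r(k)>0.2$
and
\begin{equation}\label{eq:jump}
\frac{(J-1)q}{\ell(\ell-1)}=r(k)-r(k+1)
>w\Bigl(\frac\ell q\Bigr)+w\Bigl(\frac{\ell-1}q\Bigr)>0.41 .
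\end{equation}
Thus $0.41\,\ell(\ell-1)<(J-1)q<(J-0.2)\ell$. Since $q\ge3J$, this implies
$3J-2\le\ell<1+(J-0.2)/0.41$. So $(J,\ell)$ is $(2,4)$, $(2,5)$, $(3,7)$ or
$(4,10)$, and the second and fourth pairs admit no integer $q$.

The pair $(2,4)$ gives $q=6$, which is excluded, or $q=7$. For $q=7$ we have
$r(3)=1/4$ and $e(3)<0.15$, so \eqref{eq:test} holds. The pair $(3,7)$ gives
$q=9$. Then the left side of \eqref{eq:jump} is $3/7<0.4286$, whereas
$w(7/9)+w(2/3)>0.216+0.213=0.429$.

\medskip
\emph{Case 3: $u<0$ and $r(2)\le5/11$.} Since \eqref{eq:test} fails,
$\tilde r_1+e(2)<1/22$. By Table~\ref{tab}, $\tilde r_1<0.18$.

Suppose that $\tilde r_{j-1}+e(2j-2)<1/22$ for some $j\ge2$, and put
$\ell=q-2j$. Then $\tilde r_{j-1}=(j-1)H/(\ell+2)<0.3$. This bound for $j\ge3$,
and the previous one for $j=2$, give $H<0.18(\ell+2)$. As $\ell\equiv H\pmod2$,
we get $\ell\ge5$. Therefore
\[
\tilde r_j-\tilde r_{j-1}=\frac{H+2\tilde r_{j-1}}\ell
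<0.18+\frac{0.96}\ell<\frac9{22}.
\]
Since $e(2j)\le e(2j-2)$, the sum $\tilde r_j+e(2j)$ is below $5/11$, and hence
below $1/22$. By induction $q-2j\ge5$ for every $j\ge2$, which is absurd.

\medskip
\emph{Case 4: $u<0$ and $r(2)>5/11$.} The last condition reads $6q>22J-10$. Take
the first $k$ with $r(k)\le5/11$, so that $k\ge3$. Since \eqref{eq:test} fails,
\begin{equation}\label{eq:need}
|e(k)|>r(k)-\tfrac1{22}.
\end{equation}
Put $P=(J-1)(k-1)$. From $r(k-1)>5/11$ we get $q-k\ge\lfloor11P/6\rfloor$. Hence
$q\ge2k$ and
\[
1-r(k)\le\frac k{k-1}\cdot\frac P{\lfloor11P/6\rfloor}.
\]
The last fraction is at most $3/5$ for $P\ge3$, at most $7/12$ for $P\ge4$, and
at most $4/7$ for even $P\ge4$. Consequently,
\[
r(k)\ge\tfrac3{10}\quad(k\ge6),\qquad
r(k)\ge\tfrac15\quad(k=4,5),\qquad
r(3)\ge\tfrac17\quad(k=3,\ J\ge3).
\]
For $k=3$ and $J=2$ we have $q\ge7$, so $r(3)\ge1/4$.

By \eqref{eq:e}, inequality \eqref{eq:need} is impossible for $k\ge6$. For
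$k\le5$ we have $|e(k)|<0.15<\frac15-\frac1{22}$. This follows from
Table~\ref{tab} if $s\ge2$. If $s=1$, it follows from $|e(k)|\le M/(4N)$ and
$M/N=(4J-1)/(2q+1)<3/5$.

Only $k=3$, $J\ge3$ and $r(3)<1/5$ remain. Then $10\le q\le4J-2$, so $s\ne2$ by
\eqref{eq:s}. If $s\ge3$, then $|e(3)|<0.095<\frac17-\frac1{22}$, contradicting
\eqref{eq:need}. If $s=1$, then $N\ge21$ and $p=M/N\in(\frac12,\frac35)$. By
concavity in $p$ on $[\frac12,\frac23]$,
\[
-d_2-d_3\ge\frac N\pi\Bigl(\frac{|\sin2\pi p|}2+\frac{|\sin3\pi p|}3\Bigr)
\ge\frac N{3\pi}>2.2 .
\]
Since $|d_q|\le1/\cos\frac\pi{2N}<1.01$, we get
$4F(\kappa_{q-2})=2d_q-d_2-d_3>0$, so the mode $q-2$ grows. This proves (d).

\subsubsection*{The exceptional window}

Let $q=6$, $J=2$, $N\ge500$ and $R=\lfloor7N/24\rfloor$. By \eqref{eq:Z}, the
mode $\ell$ has $|Z-\cos(7\pi\ell/12)|\le2\pi\ell/N<0.0126\,\ell$. Put
$Y=1-\sin^2b/\sin^2a$. By \eqref{eq:FZ}, decay means $Z<Y$ for $\ell<6$, and
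$Z>Y$ for $\ell>6$. For $\ell\le9$, the ratio $\sin^2b/\sin^2a$ is within
$0.1\%$ of $\ell^2/36$. Therefore
\[
\begin{array}{ll@{\qquad\quad}ll}
\ell=1,2,5:& Z<0<Y, & \ell=7:& Z>0>Y,\\
\ell=3:& Z<0.746<Y, & \ell=8:& Z>-0.7>Y,\\
\ell=4:& Z<0.552<Y, & \ell\ge9:& Z\ge-1>Y.
\end{array}
\]
For $\ell=6$ we have $4F=2D(\Delta)-M-D(2\Delta)<0$, because $D(\Delta)<0$. This
proves (e) and completes the proof of Theorem~\ref{th:rep}. \qed

\subsection*{Some applications}

\subsubsection*{Comparison with the continuum limit}

The repulsive windows tabulated in \cite{MM} agree with Theorem~\ref{th:rep}.
There are none for $q=1$, one each for $q=2,3,5$, and two for $q=4$. The first
window always contains $R/N=3/(4q)$. That table ends just before the only
exceptional winding number.

The antipodal window is a mirror image of the attractive regime. For even $N$,
the sum \eqref{eq:anti} with $\ell=2$ is the quantity $F(\kappa_1)$ of a ring
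with $N/2$ oscillators, range $L$ and winding number $q/2$. In the limit
$N\to\infty$, the attractive threshold $R/N=tb_{q/2}$ therefore gives the
repulsive threshold $R/N=(1-tb_{q/2})/2$. In particular, the entries $1/6$ and
$5/12$ in the table of \cite{MM} come from the same equation.

\subsubsection*{Hyperbolic and non-hyperbolic states}

By Theorem~\ref{th:att}, the only spectrally stable state of the attractive
regime that is not an attractor is $R=1$, $q=N/4$. It lies on a curve of
phase-locked states whose phase differences alternate between
$\pi/2+\varepsilon$ and $\pi/2-\varepsilon$, so it is not asymptotically stable.
Asymptotic stability is thus decided for every twisted state of that regime.

In either regime, no $\gamma_\ell$ with $\ell\not\equiv0$ vanishes when
$4R\gcd(q,N)<N$. Indeed, \eqref{eq:galois} would carry such a zero to the
winding number $\gcd(q,N)$, for which all the $c_n$ in \eqref{eq:F} are
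positive. Since $R\le5N/(4q)$ in $B_1$, the whole principal window consists of
attractors whenever $q\ge6\gcd(q,N)$.

\subsubsection*{Directed rings}

If each oscillator is driven with strength $K>0$ by its $R$ forward neighbors
only, and $\alpha=0$, the growth rates are $-KF(\kappa_\ell)$. The proof of
Theorem~\ref{th:att} does not use the bound $R\le N/2-1$. So \eqref{eq:crit} is
also the exact stability criterion for the model of \cite{SWD}, for all $R\ge2$
and $1\le q\le N/2$.

\section*{Final remarks}

We have shown that the stability diagram of the KS ring has the same simple
structure at every size. One explicit criterion describes the attractive regime.
In the repulsive regime there are about $q/2$ blocks in which the $q$-twisted
state could be stable, yet only the principal and antipodal windows occur unless
$q=6$. Case 2 shows the origin of this exception. For $q=6$ the consecutive
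values $r(2)=1/2$ and $r(3)=0$ fall just outside the two ends of the interval
\eqref{eq:test}.

Some questions remain open here. We have no closed formula for the endpoints of
the principal and exceptional windows, although monotonicity allows them to be
found by bisection from $R_J$. We have not decided the nonlinear stability of
repulsive states that have a neutral mode. Our results also do not cover
$\cos\alpha=0$, or attractors that are not uniformly twisted, such as the
multi-twisted states observed in \cite{GHM}.

\end{document}
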